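# Sobolev Spaces on Manifolds of Bounded Ricci Curvature.

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

Much of analysis on a non-compact manifold depends on being able to approximate a Sobolev function by smooth functions of compact support. If $M$ is a complete Riemannian manifold, let $W^{k,p}(M)$ be the space of functions with $k$ covariant derivatives in $L^p$, and let $W_0^{k,p}(M)$ be the closure of $C_c^\infty(M)$ in it. The density problem asks which geometric hypotheses force these two spaces to coincide.

For $k=1$ no hypothesis is needed [3]: one multiplies by cut-off functions built from the distance function. For $k\ge2$ one needs to control higher derivatives of the cut-off functions, and curvature enters. Hebey proved in 1996 ([10], Chapter 2) that $W_0^{k,p}=W^{k,p}$ for all $p$ provided that

(i) $|\nabla^m \mathrm{Ric}|$ is bounded for $0\le m\le k-2$, and

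(ii) the injectivity radius of $M$ is positive.

Later work has gone a long way towards removing (ii). It is unnecessary if the full curvature tensor replaces the Ricci tensor in (i); see [9,12]. For $W^{2,2}$ a lower Ricci bound alone is enough, by Bandara [4], and Honda, Mari, Rimoldi and Veronelli [11] extended this to $W^{2,p}$ with $1\le p\le 2$. In the other direction, Veronelli [16] found the first complete manifolds on which density fails. In [11] there are examples, for each $p>2$, with sectional curvature bounded below. In all of these the Ricci curvature is unbounded. To our knowledge it has remained open whether (i) by itself implies density.

We show that it does not. The main theorem (Theorem 5.3) gives, in every dimension $n\ge4$, a single complete manifold on which the Ricci tensor and *all* its covariant derivatives are bounded, and for which
$$W_0^{k,p}\ne W^{k,p}\qquad\text{whenever}\qquad (k-1)p>2 .$$
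For $k=2$ this range is exactly complementary to the positive result of [11], and the dimension is the lowest possible. For $k\ge3$ it covers every space except $W^{3,1}$, including the Hilbert space $W^{3,2}$.

As in [11,16], the obstruction is a "value at infinity" which is continuous in the Sobolev norm. In [11], building on [6], its continuity comes from a large supply of smoothed cone points. These are not available under an upper Ricci bound, and we use small Ricci-flat regions instead. Anderson [1] showed that such regions can be inserted in a collapsed manifold while keeping the Ricci curvature under control. Ours come from the Gibbons–Hawking Ansatz [7] with infinitely many poles, as in [2]. The poles are strung closely along lines, as in the Ooguri–Vafa metric [14,8]. We also let the potential change sign, as is done in supergravity [5]. This makes a very large set of poles summable, and the metric then needs modifying only in a region where its full curvature is bounded.

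The exponent can be predicted by a count. A region of unit size, fibred by circles of length $\delta$, has volume about $\delta$ and has room for nearly $\delta^{-1}$ poles. For a function of unit slope, each pole contributes about $\delta^{4-(k-1)p}$ to $\int|\nabla^kf|^p$. The ratio of this cost to the volume is $\delta^{2-(k-1)p}$. We arrange such regions along a tree, which branches just slowly enough for its neighbourhood to have finite volume.

The paper is organized as follows. In §1 we state the problem and reduce it to the construction of certain averages. In §2 we recall the Gibbons–Hawking Ansatz and prove an inequality near a pole. The potential is constructed in §3 and the metric in §4. In §5 we sum the local inequality along the tree and prove the main theorem. Finally §6 contains two consequences, and the questions which we leave open.

## §1. The density problem.

Let $M$ be a complete Riemannian manifold, $k\ge 2$ an integer and $1\le p<\infty$. For a smooth function $f$ put
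$$\|f\|_{k,p}=\sum_{m=0}^k\|\nabla^mf\|_{L^p}.$$
Then $W^{k,p}(M)$ is the completion of the space of smooth functions of finite norm, and $W^{k,p}_0(M)$ is the closure of $C_c^\infty(M)$.

**Question 1.1.** *Suppose $|\nabla^m\mathrm{Ric}|$ is bounded on $M$ for $0\le m\le k-2$, or even for every $m$. Is $W_0^{k,p}(M)=W^{k,p}(M)$?*

We will use the following criterion.

**Lemma 1.2.** *Let $\mu_j$ be compactly supported probability measures on $M$ whose supports leave every compact set. Suppose that*

(1) *there is a constant $C$ with $|\int f\,d\mu_j|\le C\|f\|_{k,p}$ for all $j$ and all smooth $f$;*

(2) *there is a smooth function $f_0$ with $\|f_0\|_{k,p}<\infty$ which equals $1$ on the support of every $\mu_j$.*

*Then $W_0^{k,p}\neq W^{k,p}$ on $M$, and on the product of $M$ with any flat torus.*

*Proof.* If $u\in C_c^\infty(M)$, then $\int(f_0-u)\,d\mu_j=1$ for large $j$. So $\|f_0-u\|_{k,p}\ge C^{-1}$. If $u\in C_c^\infty(M\times T)$, apply this on each slice $M\times\{t\}$ and integrate over $t$. The covariant derivatives along a slice are components of the covariant derivatives on the product, so we again get a positive lower bound independent of $u$. $\bullet$

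Thus it is enough to work in dimension four. From now on $c$ and $C$ denote positive constants which may change from line to line.

## §2. Gibbons–Hawking metrics near a pole.

**Construction 2.1.** Let $V$ be a harmonic function on an open set $U\subseteq\mathbf R^3$, and suppose the periods of $*dV$ lie in $2\pi\mathbf Z$. There is then a principal circle bundle $\pi$ over $U$ with a connection form $\theta$, of integral $2\pi$ on each fibre, such that $d\theta=*dV$. Any positive function $W$ on $U$ gives a metric
$$g=W|dx|^2+W^{-1}\theta^2 \tag{2.1}$$
on the total space. Its volume element is $W\,dx_1dx_2dx_3\,\theta$.

Where $W=V$, the three forms
$$\omega_a=dx_a\wedge\theta+V\,dx_b\wedge dx_c,\qquad (a,b,c)\ \text{a cyclic permutation of}\ (1,2,3),$$
are closed. So $g$ is hyperkähler, and in particular Ricci-flat [7,2]. The same holds where $W=-V$, as one sees by reversing the circle action.

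The potential $V=1/(2|x|)$ gives the flat metric on $\mathbf C^2\setminus\{0\}$, with $x$ the quadratic Hopf map. Write $\theta_0$ and $\omega^0_a$ for its forms. Now suppose
$$W=V=\frac1{2|x|}+h>0$$
on a punctured ball about $0$, with $h$ harmonic on the whole ball. Up to gauge, $\theta=\theta_0+\alpha$, where $\alpha$ is the primitive of $*dh$ given by the Poincaré lemma. Hence
$$\omega_a=\omega^0_a+dx_a\wedge\alpha+h\,dx_b\wedge dx_c. \tag{2.2}$$
The last two terms are smooth at the origin of $\mathbf C^2$ and vanish there. A hyperkähler metric is a smooth algebraic function of its triple of forms, so $g$ extends to a smooth metric $g_h$ across the origin. This is the argument of [8], Proposition 3.2. Formula (2.2) also shows that $g_h$ depends continuously on $h$ in the $C^\infty$ topology.

If $h(0)\ne0$, then $g_h$ is not flat. For suppose it were. In normal coordinates at the origin, the generator $\xi$ of the circle action would be linear and the $\omega_a$ constant. Then $x$, which satisfies $dx_a=-\iota_\xi\omega_a$, and $V^{-1}=|\xi|^2$ would both be homogeneous quadratic. So $V$ would be homogeneous of degree $-1$ in $x$, forcing $h=0$.

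The next lemma is a local hyperkähler version of a result of Nomizu and Ozeki [13].

**Lemma 2.2.** *On a connected hyperkähler four-manifold which is not flat, a function satisfying $\nabla^kf=0$ is constant.*

*Proof.* We show that any tensor field $S$ with $\nabla\nabla S=0$ is parallel. The lemma follows by taking $S=\nabla^{k-2}f,\dots,\nabla f,f$ in turn.

Work on a small ball on which the curvature is nowhere zero. Let $\mathfrak s\cong\mathfrak{su}(2)$ be the Lie algebra of the structure group. At each point the curvature operator is a non-zero, symmetric, trace-free endomorphism of $\mathfrak s$. It therefore has rank at least two, and its image generates $\mathfrak s$ as a Lie algebra. By the Ricci identity this image annihilates $S$.

Thus $S$ takes values in the bundle of $SU(2)$-invariant tensors. This bundle has a parallel frame $E_a$, and we write $S=\sum s_aE_a$. The equation $\nabla\nabla S=0$ says that each $ds_a$ is parallel. By the same reasoning $ds_a$ is annihilated by $\mathfrak s$, so it is zero. Hence $\nabla S$ vanishes on the ball, and being parallel it vanishes everywhere. $\bullet$

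Let $\mathbf B\subset\mathbf C^2$ be the closed ball $\{|x|\le3\}$.

**Proposition 2.3.** *Given $k\ge2$, $1\le p<\infty$ and $\Lambda\ge 1$, there is a constant $C$ with the following property. If $h$ is harmonic on $\{|x|<4\}$ and $\Lambda^{-1}\le h\le\Lambda$, then every smooth function $f$ on $\mathbf B$ satisfies*
$$\|\nabla^mf\|_{L^p(\mathbf B)}\le C\|\nabla^kf\|_{L^p(\mathbf B)},\qquad 1\le m\le k-1,$$
*with respect to $g_h$.*

*Proof.* Otherwise there are $h_i$ and $f_i$ such that, with respect to $g_{h_i}$,
$$\sum_{m=1}^{k-1}\|\nabla^mf_i\|_{L^p}=1,\qquad \|\nabla^kf_i\|_{L^p}\to0 .$$
After passing to a subsequence, the $h_i$ converge smoothly on compact sets to a harmonic function $h\ge\Lambda^{-1}$. Then $g_{h_i}\to g_h$ smoothly on $\mathbf B$, and $g_h$ is not flat.

We may subtract from $f_i$ its mean, so that the $f_i$ are bounded in $W^{k,p}(\mathbf B)$. By Rellich's theorem a subsequence converges in $W^{k-1,p}$ to a non-constant function $f$. This satisfies $\nabla^kf=0$ weakly for the metric $g_h$. The equation expresses all partial derivatives of order $k$ in terms of lower ones, so $f$ is smooth. This contradicts Lemma 2.2. $\bullet$

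## §3. A potential with poles along a tree.

Write $x_1+ix_2=\rho e^{i\varphi}$ and let $B=\{x\in\mathbf R^3\mid\rho>0\}$. Besides the Euclidean metric, we will use on $B$ the metric
$$g_B=\rho^{-2}|dx|^2 .$$
This is the product of a hyperbolic plane and a circle, so it is complete and homogeneous. Distances are Euclidean unless $g_B$ is mentioned.

**Construction 3.1.** Let $j_0\geq 4$ be an integer, to be fixed below. For $j\ge j_0$ let $n_j$ be the largest power of $2$ not exceeding $2^j/j^2$. Then
$$\frac{2^{j}}{2j^2}<n_j\le\frac{2^j}{j^2},\qquad \frac{n_{j+1}}{n_j}\in\{1,2\}. \tag{3.1}$$
We choose families $\mathcal D_j$, each consisting of $n_j$ dyadic subintervals of $[0,1]$ of length $2^{-j}$. The first family $\mathcal D_{j_0}$ is arbitrary. If $n_{j+1}=2n_j$, then $\mathcal D_{j+1}$ consists of both halves of each interval of $\mathcal D_j$. Otherwise it consists of the left half of each.

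To $I\in\mathcal D_j$ we associate the vertex
$$v_I=(2^{-j},\,0,\,\text{midpoint of }I).$$
If $I'\in\mathcal D_{j+1}$ is contained in $I$, we join $v_I$ to $v_{I'}$ by a segment, called an *edge of level $j$*. There are $n_{j+1}$ edges of level $j$. Let $\mathcal T$ be the union of all the edges. It is a finite union of trees in the half-plane $\varphi=0$.

Divide each edge of level $j$ into $n_j$ equal segments, called *links*. The length of such a link is comparable to $j^24^{-j}$. Let $P_+$ be the set of endpoints of links. Let $P$ be the union of $P_+$ and its images under the rotations by $\pi/2$, $\pi$ and $3\pi/2$ about the $x_3$-axis. This is a closed discrete subset of $B$, whose points we call *poles*. A pole $y$ has *level* $j$ if $2^{-j-1}<\rho(y)\le2^{-j}$, and we then write $\delta_y=2^{-j}$.

All our edges belong to the full binary tree obtained by keeping every dyadic interval, and this tree is embedded and self-similar. So two edges with a common vertex meet at an angle bounded away from zero. An edge of level $j$ is at distance at least $c2^{-j}$ from every edge which it does not meet. It follows that there is an absolute constant $c_0>0$ such that the balls $B_y$, $y\in P$, with centre $y$ and radius
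$$r_y=c_0\,j^24^{-j}\qquad(j\ \text{the level of}\ y)$$
are pairwise disjoint. We now fix $j_0$ so large that for every pole
$$4\delta_y^2\le r_y\le\delta_y/100. \tag{3.2}$$

For $y=(a,0,s)\in P_+$ put
$$G_y(x)=\frac12\left(\frac1{|x-(a,0,s)|}+\frac1{|x-(-a,0,s)|}-\frac1{|x-(0,a,s)|}-\frac1{|x-(0,-a,s)|}\right).$$
Our potential is
$$V=\frac{\cos2\varphi}{\rho^2}+\sum_{y\in P_+}G_y .$$
The first term is the real part of $(x_1+ix_2)^{-2}$, and so is harmonic.

**Lemma 3.2.**

(a) *The series converges uniformly on compact subsets of $B\setminus P$, so $V$ is harmonic there.*

(b) *$V$ has the same sign as $\cos2\varphi$, and $|V|\ge|\cos2\varphi|\,\rho^{-2}$.*

(c) *Outside the balls $B_y$ we have $|V|\le C\rho^{-2}$. On $B_y$ we have*
$$\left|V-\frac{\epsilon_y}{2|x-y|}\right|\le C\rho^{-2},\qquad \epsilon_y=\cos2\varphi(y)=\pm1 .$$

(d) *There is a constant $\Lambda$ such that, for every $y\in P_+$, the function*
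$$h_y(X)=\delta_y^2\,V(y+\delta_y^2X)-\frac1{2|X|}$$
*is harmonic on $\{|X|<4\}$ and satisfies $\Lambda^{-1}\le h_y\le\Lambda$ there.*

*Proof.* We prove (a) and (c) together. Fix $x\in B\setminus P$, let $\rho=\rho(x)$, and consider the poles of one level $i$. Put $\delta=2^{-i}$. We group these poles according to the interval $I\in\mathcal D_i$ containing their third coordinate. Each group contains at most $2n_i$ points of $P_+$. Set $D_I=\rho+\mathrm{dist}(x_3,I)$, and call $I$ *far* if $D_I\ge4\delta$ and *near* otherwise.

Suppose $I$ is far and $y=(a,0,s)$ belongs to its group. Then $|x-(0,0,s)|\ge D_I/\sqrt2\ge2a$. In the Taylor expansion of $G_y(x)$ in $a$, the terms of order zero and one cancel. Hence $|G_y(x)|\le C\delta^2D_I^{-3}$. Moreover
$$\sum_{I\ \mathrm{far}}D_I^{-3}\le C\sum_{m\ge0}\big(\max(\rho,\delta)+m\delta\big)^{-3}\le C\delta^{-1}\rho^{-2}.$$
So the far intervals contribute in absolute value at most $Cn_i\delta\rho^{-2}\le Ci^{-2}\rho^{-2}$, which is summable over $i$. Near intervals occur only when $\delta>\rho/4$. This proves (a).

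There are at most ten near intervals of level $i$. Their poles lie on a bounded number of segments. Each segment carries at most $2^i$ of them, equally spaced at a distance comparable to $i^2\delta^2$. Hence the sum of $|x-y|^{-1}$ over those of these poles for which $x\notin B_y$ is at most
$$\frac{C}{i^2\delta^2}\sum_{m=1}^{2^i}\frac1m\le\frac{C}{\delta^2}.$$
Summing over the levels with $\delta>\rho/4$ gives at most $C\rho^{-2}$.

This accounts for every term except, when $x\in B_y$, the term $\epsilon_y/(2|x-y|)$. There is at most one such $y$, and its interval is near by (3.2). This proves (c).

(b) Each $G_y$ is odd under reflection in the planes $x_1=\pm x_2$, and so vanishes on them. It tends to zero at infinity. In each of the four sectors cut out by these planes it has exactly one pole, whose sign is that of $\cos2\varphi$. By the maximum principle $G_y$ has that sign throughout the sector.

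(d) The upper bound follows from (c) and (3.2). For the lower bound write $\delta=\delta_y$, and note that $\delta\le1/400$ by (3.2).On the ball $|x-y|<4\delta^2$ the first term of $V$ is at least $0.9\,\delta^{-2}$. The terms $G_{y'}$ with $y'\ne y$ are positive there, by the proof of (b). The two negative terms of $G_y$ have sum at least $-2\delta^{-1}$. Thus $h_y\ge0.9-2\delta>1/2$. $\bullet$

## §4. Complete metrics of bounded Ricci curvature.

Since $H_2(B,\mathbf Z)=0$, the group $H_2(B\setminus P,\mathbf Z)$ is generated by small spheres about the poles. On these $*dV$ has periods $\pm2\pi$. Construction 2.1 therefore gives a circle bundle over $B\setminus P$ with a connection $\theta$ such that $d\theta=*dV$.

Choose a smooth function $\chi(\varphi)$ with values in $[0,1]$, equal to $1$ where $|\cos2\varphi|\ge1/2$ and to $0$ where $|\cos2\varphi|\le1/4$. Define $g$ by (2.1) with
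$$W=\chi|V|+(1-\chi)\rho^{-2}.$$
By Lemma 3.2(b), $W$ is smooth on $B\setminus P$ and
$$W\ge\tfrac14\rho^{-2}. \tag{4.1}$$
Near each pole $W=|V|$, so $g$ extends smoothly when we add one point over each pole. We obtain a connected Riemannian four-manifold $(M,g)$, with an isometric circle action and a proper quotient map $\pi:M\to B$.

**Theorem 4.1.** *The manifold $(M,g)$ has the following properties.*

(1) *It is complete.*

(2) *For $\eta>0$, let $B(\eta)$ be the set of points of $B$ at $g_B$-distance at least $\eta$ from $P$. On $\pi^{-1}(B(\eta))$ the curvature tensor and all its covariant derivatives are bounded. So are all the covariant derivatives of $\pi^*u$, for any function $u$ on $B$ whose derivatives of all orders are bounded with respect to $g_B$.*

(3) *For every $m\ge0$, the function $|\nabla^m\mathrm{Ric}|$ is bounded on $M$.*

*Proof.* (1) By (4.1), $\pi$ is a proper Lipschitz map to the complete manifold $(B,g_B)$.

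(2) Let $x_0\in B(\eta)$ and $\delta=\rho(x_0)$. Use the coordinates $X=(x-x_0)/\delta$ on a ball $|X|<c$, with $c$ small depending only on $\eta$. By Lemma 3.2(c), the harmonic function $\delta^2V$ is bounded on this ball independently of $x_0$. Hence so are all its $X$-derivatives on the ball of half the radius. The same is then true of $\widetilde W=\delta^2W$, and $\widetilde W\ge c$ by (4.1).

Over the smaller ball write $\theta=dt+A$. If $*_X$ denotes the Hodge star of $|dX|^2$, then
$$d(\delta A)=*_X\,d(\delta^2V).$$
By the Poincaré lemma we can choose the gauge so that $\delta A$ has bounded $X$-derivatives of all orders. With the local fibre coordinate $s=\delta t$, the metric is
$$g=\widetilde W|dX|^2+\widetilde W^{-1}(ds+\delta A)^2 .$$
In the coordinates $(X,s)$, the coefficients of $g$ and $g^{-1}$ are thus bounded with all their derivatives, independently of $x_0$. So is the function $\pi^*u$. Both assertions follow.

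(3) Where $|\cos2\varphi|>1/2$ we have $W=|V|$, and $g$ is Ricci-flat. The rest of $M$ lies over $B(\pi/6)$, where (2) applies. $\bullet$

The bounds in (2) do not see the length of the fibres, which is comparable to $\rho$ there. Thus the injectivity radius of $M$ is zero, as Hebey's theorem requires.

For $r>0$ let $N_r$ be the closed $r$-neighbourhood of $\mathcal T$ with respect to $g_B$.

**Proposition 4.2.** *The set $\pi^{-1}(N_{3/10})$ has finite volume. There is a smooth function $f_0$ on $M$, equal to $1$ on $\pi^{-1}(N_{1/10})$, such that $\|f_0\|_{k,p}<\infty$ for all $k$ and $p$.*

*Proof.* Consider an edge of level $j$, and put $\delta=2^{-j}$. Its $g_B$-neighbourhood of radius $3/10$ has Euclidean diameter at most $C\delta$, and $\rho$ is comparable to $\delta$ on it. It meets at most $Cn_j$ of the balls $B_y$, each of radius at most $C\delta$. By Lemma 3.2(c), the integral of $W$ over this neighbourhood is at most
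$$C\delta^{-2}\delta^3+Cn_j\delta^2\le C\delta .$$
Therefore, by (3.1),
$$\mathrm{Vol}\big(\pi^{-1}(N_{3/10})\big)\le C\sum_jn_{j+1}2^{-j}\le C\sum_jj^{-2}<\infty .$$

On $(B,g_B)$, convolve the characteristic function of $N_{2/10}$ with a fixed smooth radial kernel of integral one and radius $1/10$. The resulting function $u$ equals $1$ on $N_{1/10}$ and is supported in $N_{3/10}$. Its derivatives of all orders are bounded, because $(B,g_B)$ is homogeneous.

Now $P_+\subset\mathcal T$, and the other poles are at $g_B$-distance at least $\pi/2$ from $\mathcal T$. So $du$ is supported in $B(1/10)$. By Theorem 4.1(2), all derivatives of $f_0=\pi^*u$ are bounded, and its support has finite volume. $\bullet$

## §5. Non-density.

We now construct the measures needed for Lemma 1.2. Fix $k\ge2$ and $1\le p<\infty$. Constants may depend on $k$ and $p$, but not on the level $j$ or on the smooth function $f$.

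Let
$$\Omega=\{X\in\mathbf R^3\mid |X|<2,\ X_2>1\}.$$
For $y\in P_+$, let $\nu_y$ be the circle-invariant probability measure on $M$ which projects to normalized Lebesgue measure on $y+\delta_y^2\Omega$.

For a link $\ell$ in an edge of level $j$, let $U_\ell\subset M$ be the inverse image of the set of points within distance $3\cdot4^{-j}$ of $\ell$. By (3.2), $U_\ell\subset\pi^{-1}(N_{1/10})$. By the separation properties in Construction 3.1, the sets $U_\ell$ of a given level have overlap bounded independently of the level.

**Lemma 5.1.** *Let $\ell$ be a link in an edge of level $j$, with endpoints $y$ and $y'$, and put $\delta=2^{-j}$. Then*
$$\left|\int f\,d\nu_y-\int f\,d\nu_{y'}\right|\le Cj^{2k}\,\delta^{k-4/p}\,\|\nabla^kf\|_{L^p(U_\ell)} .$$

*Proof.* We may suppose that $\rho(y)>\rho(y')$. Then $\delta_y=\delta$, and $\delta_{y'}$ is $\delta$ or $\delta/2$. For $X\in\Omega$ and $0\le t\le1$ put
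$$x_t(X)=(1-t)(y+\delta_y^2X)+t(y'+\delta_{y'}^2X).$$
This point is within $2\delta^2$ of $\ell$. Its second coordinate is at least $\delta^2/4$, so it is at least this far from $P_+$. By Lemma 3.2(c) and (4.1),
$$c\,\delta^{-2}\le W(x_t(X))\le C\delta^{-2}. \tag{5.1}$$

Lift the paths $t\mapsto x_t(X)$ horizontally. This gives circle-equivariant maps $\Phi_t$ from $\pi^{-1}(y+\delta^2\Omega)$ into $U_\ell$, with $\Phi_0$ the inclusion and $(\Phi_1)_*\nu_y=\nu_{y'}$. The paths have Euclidean speed at most $Cj^2\delta^2$. By (5.1), their lifts have speed at most
$$L=Cj^2\delta .$$
Along a lift, the $t$-derivative of $|\nabla^mf|$ is at most $L|\nabla^{m+1}f|$ in absolute value. Integrating $k$ times gives the pointwise bound
$$|f\circ\Phi_1-f\circ\Phi_0|\le\sum_{m=1}^{k-1}L^m\,|\nabla^mf|\circ\Phi_0+L^k\int_0^1|\nabla^kf|\circ\Phi_t\,dt. \tag{5.2}$$

For each $t$, the map $X\mapsto x_t(X)$ is a similarity with ratio comparable to $\delta^2$. The volume element of $g$ is $W\,dx_1dx_2dx_3\,\theta$. So by (5.1) the probability measure $(\Phi_t)_*\nu_y$ has density at most $C\delta^{-4}$ with respect to the Riemannian volume. By Hölder's inequality,
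$$\int|\nabla^mf|\circ\Phi_t\,d\nu_y\le C\delta^{-4/p}\,\|\nabla^mf\|_{L^p(\mathrm{Im}\,\Phi_t)}. \tag{5.3}$$

The image of $\Phi_0$ lies in $E=\pi^{-1}\{|x-y|\le3\delta^2\}$, and $E\subset U_\ell$. Substituting $x=y+\delta^2X$ in (2.1) shows that $(E,\delta^{-2}g)$ is isometric to $(\mathbf B,g_{h_y})$. Lemma 3.2(d) and Proposition 2.3 therefore give
$$\|\nabla^mf\|_{L^p(E)}\le C\delta^{k-m}\,\|\nabla^kf\|_{L^p(E)},\qquad1\le m\le k-1. \tag{5.4}$$
The lemma follows on integrating (5.2) against $\nu_y$ and applying (5.3) and (5.4). $\bullet$

Now average over the vertices of each level, setting
$$\mu_j=\frac1{n_j}\sum_{I\in\mathcal D_j}\nu_{v_I}.$$

**Proposition 5.2.** *If $(k-1)p>2$, then*
$$\sum_{j\ge j_0}\left|\int f\,d\mu_{j+1}-\int f\,d\mu_j\right|\le C\,\|\nabla^kf\|_{L^p(\pi^{-1}(N_{1/10}))} .$$

*Proof.* Write $K$ for the norm on the right, and put $\delta=2^{-j}$. All intervals of $\mathcal D_j$ contain the same number of intervals of $\mathcal D_{j+1}$. So $\mu_{j+1}-\mu_j$ is the average of $\nu_{v_{I'}}-\nu_{v_I}$ over the $n_{j+1}$ edges of level $j$.

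These edges contain $n_jn_{j+1}$ links in all. By Lemma 5.1, Hölder's inequality and the bounded overlap of the sets $U_\ell$,
$$
\begin{aligned}
\left|\int f\,d\mu_{j+1}-\int f\,d\mu_j\right|
&\le\frac{Cj^{2k}\delta^{k-4/p}}{n_{j+1}}\sum_\ell\|\nabla^kf\|_{L^p(U_\ell)}\\
&\le\frac{Cj^{2k}\delta^{k-4/p}}{n_{j+1}}\,(n_jn_{j+1})^{1-1/p}\,K\\
&\le Cj^{2k}\,\delta^{k-4/p}\,n_j^{1-2/p}\,K .
\end{aligned}
$$
By (3.1) we have $n_j^{1-2/p}\le2j^2\delta^{2/p-1}$. The $j$-th term of the sum is thus at most
$$Cj^{2k+2}\,2^{-j(k-1-2/p)}\,K .$$
This is summable when $(k-1)p>2$. $\bullet$

We can now answer Question 1.1.

**Theorem 5.3.** *For every $n\ge4$ there is a complete connected Riemannian manifold of dimension $n$ such that*

(1) *$|\nabla^m\mathrm{Ric}|$ is bounded for every $m\ge0$;*

(2) *$C_c^\infty$ is not dense in $W^{k,p}$ for any $k\ge2$ and $1\le p<\infty$ with $(k-1)p>2$.*

*Proof.* Take the product of the manifold $M$ of §4 with a flat torus of dimension $n-4$. Completeness and (1) follow from Theorem 4.1.

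For (2) we check the hypotheses of Lemma 1.2. The measure $\mu_j$ has compact support, contained in $\pi^{-1}(N_{1/10})$ and in the region $\rho\le2^{1-j}$. Hence these supports leave every compact set, and the function $f_0$ of Proposition 4.2 equals $1$ on each of them.

The measure $\mu_{j_0}$ has bounded density, so $|\int f\,d\mu_{j_0}|\le C\|f\|_{L^p}$. Proposition 5.2 then gives
$$\left|\int f\,d\mu_j\right|\le C\big(\|f\|_{L^p}+\|\nabla^kf\|_{L^p}\big)$$
for all $j$. $\bullet$

## §6. Consequences and further questions.

For second order spaces the picture is now complete.

**Corollary 6.1.** *Let $n\ge2$ and $1\le p<\infty$. The equality $W_0^{2,p}=W^{2,p}$ holds on every complete $n$-manifold of bounded Ricci curvature if and only if $p\le2$ or $n\le3$.*

*Proof.* For $p\le2$, density holds on any complete manifold with Ricci curvature bounded below [11]. For $n\le3$, a bound on the Ricci tensor bounds the full curvature tensor. On a complete manifold of bounded curvature, density in $W^{2,p}$ holds for all $p$ [9,12]. The remaining cases are covered by Theorem 5.3. $\bullet$

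A complete manifold with Ricci curvature bounded below has a smooth exhaustion function with bounded gradient and bounded Laplacian ([15], Chapter I). The usual proofs of density for large $p$ need an exhaustion function with bounded Hessian. An upper Ricci bound does not provide one.

**Corollary 6.2.** *Let $M$ be the manifold of §4, and let $k\ge2$. There is no smooth proper function $f:M\to[0,\infty)$ with $|\nabla^kf|$ bounded.*

*Proof.* If $|\nabla^kf|$ is bounded, then it lies in $L^3(\pi^{-1}(N_{1/10}))$ by Proposition 4.2. Proposition 5.2 with $p=3$ shows that the averages $\int f\,d\mu_j$ are bounded. If $f$ were proper they would tend to infinity. $\bullet$

**Remark 6.3.** Among the spaces $W^{k,p}$ with $k\ge2$, Theorem 5.3 and [11] leave Question 1.1 undecided only for $W^{3,1}$. This is a borderline case $(k-1)p=2$, in which the series in the proof of Proposition 5.2 diverges.

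**Remark 6.4.** Our metric is Ricci-flat outside a region on which its whole curvature tensor is bounded. By rescaling, its Ricci curvature can be made uniformly as small as we wish. It is not Einstein, however, and we do not know whether density can fail on a complete Einstein manifold.
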